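# A short proof of optimal hardness for diameter clustering with three clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fleischmann, Karlov, Karthik C. S., Padaki and Zharkov proved that, for every fixed $k\ge3$, Max-$k$-Diameter is NP-hard to approximate within $3/2-\varepsilon$ in the Hamming and $\ell_1$ metrics and within $1.304$ in the Euclidean metric. Their Euclidean proof depends on a computer search. We prove both results with one short reduction from 3SAT, which needs no computer and no case analysis. The same proof gives the optimal factors $2-\varepsilon$ and $\sqrt2-\varepsilon$.

## 1. Introduction

For a finite set $P$ in a metric space, let $\mathrm{opt}_k(P)$ be the least $\Delta$ such that $P$ can be partitioned into at most $k$ clusters, each of diameter at most $\Delta$. Max-$k$-Diameter asks for such a partition. Throughout, $k$ is fixed and the dimension is part of the input.

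**Previous results.** The problem has a 2-approximation in every metric [G85]. In Euclidean space it has a $(\sqrt2+\varepsilon)$-approximation, by [BHI02] and Jung's theorem (see [FKKPZ, §6]). Megiddo [M90] showed that the factor 2 is optimal in $\ell_\infty$ for $k=3$.

In the Hamming, $\ell_1$ and Euclidean metrics, the best hardness factors we know of for fixed $k\geq 3$ are those of [FKKPZ] quoted in the abstract, and we know of no other proof of them. That proof starts from edge colouring of cubic graphs, develops a framework of "cloud systems", and constructs two gadgets. The $\ell_1$ gadget has 15 points and is analysed by cases. The Euclidean gadget has 270 points, and its 3-clusterings are checked by computer. Closing the gaps to $2$ and $\sqrt2$ is posed there as an open problem.

**What is new.** We give a short, self-contained proof of the following stronger statement.

> **Theorem.** Fix integers $k\ge3$ and $m\ge3$. Given a set $P$ of binary vectors with the Hamming metric and an integer $\beta\ge1$, it is NP-hard to distinguish
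> $$\mathrm{opt}_k(P)\le\beta\qquad\text{from}\qquad \mathrm{opt}_k(P)\ge(2-2/m)\,\beta .$$

On binary vectors, the $\ell_1$ distance equals the Hamming distance, and the Euclidean distance is its square root. Hence:

* $m=4$ gives the gap $3/2$ of [FKKPZ] in the Hamming and $\ell_1$ metrics.
* $m=7$ gives the Euclidean gap $\sqrt{12/7}>1.304$.
* Large $m$ gives $2-\varepsilon$ and $\sqrt2-\varepsilon$, matching the algorithms above.

The only hardness result used is that of 3SAT. Section 2 turns a formula into equations $x+y=z$. Section 3 turns each equation into a triangular grid of points. Counting colour changes along the sides of these triangles converts a good clustering back into a solution of the equations. We do not try to keep the instances small: their size is a polynomial whose degree depends on $m$, whereas [FKKPZ] use linearly many points.

**Sources of ideas.** Encoding by Hadamard codewords and their complements, so that no cluster uses a complementary pair, is taken from [FKKPZ], who build on Trevisan [T00]. Our count of colour changes is a winding number, as in proofs of Sperner's lemma. Krokhin and Opršal [KO19] used bounded winding numbers of 3-colourings to prove hardness of promise graph colouring. Lemma 1 is a simple relative of the "super-assignments" of [DKRS03] and of the combinatorial gap theorem of Barto and Kozik [BK22]. No result of these papers is needed below.

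## 2. From 3SAT to equations

A *system* is a finite list of equations of the form $x+y=z$, together with a distinguished variable $u$. The variables in an equation need not be distinct, and every variable occurs in some equation.

**Lemma 1.** *Fix an integer $M\ge1$. From a 3-CNF formula $\varphi$ one can compute in polynomial time a system such that:*

*(a) if $\varphi$ is satisfiable, the system has a solution $s$ with values in $\{0,1\}$ and $s(u)=1$;*

*(b) if the system has an integer solution $w$ with values in $[-M,M]$ and $w(u)\ne0$, then $\varphi$ is satisfiable.*

**Proof.** Let $\varphi$ have $n$ variables. Call a set $A\subseteq\{0,1\}^n$ *local* if membership in $A$ depends on at most $6M$ coordinates. There are $O_M(n^{6M})$ local sets, each given by its relevant coordinates and a truth table of constant size. Introduce a variable $x_A$ for each local set, let $u=x_{\{0,1\}^n}$, and impose:

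* $x_A+x_B=x_{A\cup B}$, whenever $A,B$ are disjoint and $A$, $B$, $A\cup B$ are local;
* $x_A+x_A=x_A$ (that is, $x_A=0$), whenever some clause is false on all of $A$.

For (a), take a satisfying assignment and set $s(x_A)=1$ exactly when $A$ contains it.

For (b), call $w(x_A)$ the *weight* of $A$. For a set $S$ of at most $6M$ coordinates, an *$S$-cell* is a subcube obtained by fixing the coordinates in $S$. Call a cell *live* if its weight is nonzero, and let $\lambda(S)$ be the number of live $S$-cells. Thus $\lambda(\emptyset)=1$.

The union of the $S$-cells of positive weight is local, so it has weight at most $M$. By additivity there are at most $M$ such cells. The same holds for negative weights, so $\lambda(S)\le2M$. Additivity also gives:

$$\text{if } S\subseteq S' \text{ and } |S'|\le 6M, \text{ then every live } S\text{-cell contains a live } S'\text{-cell.}\tag{1}$$

Start with $S=\emptyset$. As long as $\lambda(S)$ can be increased by adding at most three coordinates to $S$, add them. Throughout this process $|S|\le3(\lambda(S)-1)\le6M-3$. When it stops, fix a live $S$-cell $Q$.

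For every set $T$ of at most three coordinates we now have $\lambda(S\cup T)\le\lambda(S)$. By (1), $Q$ therefore contains *exactly one* live $(S\cup T)$-cell, which we call $Q_T$. For $i\in T$, applying (1) to $Q_{\{i\}}$ shows that $Q_T\subseteq Q_{\{i\}}$.

Let $\alpha_i$ be the value of coordinate $i$ on $Q_{\{i\}}$. Every element of $Q_T$ then agrees with the assignment $\alpha$ on $T$. If $\alpha$ falsified a clause with variable set $T$, that clause would be false on all of $Q_T$, and $Q_T$ would have weight zero. Since $Q_T$ is live, $\alpha$ satisfies $\varphi$. ∎

## 3. From equations to points

Apply Lemma 1 with $M=6m$. The points will be words of length $m$, which we encode in binary in Section 4.

**Letters.** A *letter* is a linear form in the variables of the system, with coefficients in $\mathbb Z_6$. Two forms are the same letter if their difference is a $\mathbb Z_6$-combination of the forms $x+y-z$ given by the equations. This can be tested by Gaussian elimination modulo 2 and modulo 3. Any integer solution $s$ of the system gives each letter $g$ a well-defined value $s(g)\in\mathbb Z_6$.

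The *opposite* of a letter $g$ is $\bar g=g+3u$, so $\bar{\bar g}=g$. If $3u$ is the zero letter, no solution has $s(u)=1$. In that case $\varphi$ is unsatisfiable and the reduction outputs a fixed no-instance. So we may assume that $\bar g\ne g$ for all $g$.

Give two letters distance $0$ if they are equal, $2$ if they are opposite, and $1$ otherwise. The distance $D$ between two words of length $m$ is the sum of these distances over the $m$ positions. The opposite $\bar a$ of a word $a$ is taken letter by letter.

**Words.** For $0\le i\le 6m$, let
$$\sigma_i=\Bigl(\Bigl\lfloor \tfrac{i}{m}\Bigr\rfloor,\Bigl\lfloor \tfrac{i+1}{m}\Bigr\rfloor,\dots,\Bigl\lfloor \tfrac{i+m-1}{m}\Bigr\rfloor\Bigr)\bmod 6 .$$
For $m=3$ this sequence is $000,\,001,\,011,\,111,\,112,\dots,555,\,550,\,500,\,000$. In general:

* $\sigma_i$ and $\sigma_{i+1}$ differ in exactly one position;
* the entries of $\sigma_i$ lie in a set of two consecutive residues;
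* $\sigma_0=\sigma_{6m}=0$, and $\sigma_{i+3m}=\sigma_i+(3,\dots,3)$ for $i\le 3m$.

For a variable $x$, let $\sigma_ix$ be the word obtained by multiplying each entry of $\sigma_i$ by $x$. For each equation $x+y=z$, place the word
$$\sigma_ix+\sigma_jy$$
at each integer point $(i,j)$ of the triangle $0\le j\le i\le6m$. The three sides of this triangle carry the words
$$\sigma_ix\ \text{ at }(i,0),\qquad \sigma_jy\ \text{ at }(6m,j),\qquad \sigma_iz\ \text{ at }(i,i).\tag{2}$$

Let $W$ be the set of all these words, over all equations, together with their opposites.

**Lemma 2.** *If $\varphi$ is satisfiable, then $\mathrm{opt}_3(W)\le m$.*

**Proof.** Take $s$ from Lemma 1(a) and evaluate each word letter by letter. In an equation $x+y=z$, at most one of $s(x),s(y)$ is $1$. So $\sigma_ix+\sigma_jy$ evaluates to $\sigma_i$, $\sigma_j$ or $0$. Passing to the opposite word adds $3$ to every entry. Hence the values of the letters of any word in $W$ lie in two consecutive residues, and so in one of the sets
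$$\{0,1,2\},\qquad\{2,3,4\},\qquad\{4,5,0\}.$$
Assign each word to one such set. This defines three clusters. Opposite letters have values differing by $3$, and none of the three sets contains two such values. So two words in the same cluster have distance at most $1$ in each position. ∎

**Lemma 3.** *If $\mathrm{opt}_3(W)<2m-2$, then $\varphi$ is satisfiable.*

**Proof.** Let $c:W\to\mathbb Z_3$ be a colouring whose classes have diameter less than $2m-2$. Call two words *close* if they differ in at most one position. If $a,b\in W$ are close, then $a$ and $\bar b$ are opposite in at least $m-1$ positions, so $D(a,\bar b)\ge2m-2$. Therefore
$$c(a)\ne c(\bar b)\quad\text{whenever } a \text{ and } b \text{ are close.}\tag{3}$$

Let $\delta(a,b)\in\{-1,0,1\}$ be the integer congruent to $c(b)-c(a)$ modulo 3. Note that $\delta(b,a)=-\delta(a,b)$. For each variable $x$ define
$$w(x)=\sum_{i=0}^{6m-1}\delta(\sigma_ix,\ \sigma_{i+1}x).$$
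These words lie in $W$ by (2), and $|w(x)|\le6m=M$. By Lemma 1(b), it remains to show that $w$ satisfies the equations and that $w(u)\ne0$.

*The equations hold.* Take the triangle of an equation $x+y=z$. Cut it into small right triangles along the lines on which $i$, $j$ or $i-j$ is an integer. In a small triangle, let $b$ be the word at the right angle. All three of its words are close to $b$, so by (3) none has colour $c(\bar b)$. Two of them therefore share a colour. It follows that the sum of $\delta$ around the small triangle is zero, since one term vanishes and the other two cancel.

Add these sums over all small triangles, each traversed counterclockwise. The interior edges cancel, and by (2) what remains is $w(x)+w(y)-w(z)=0$.

*The value $w(u)$ is nonzero.* Write $a_i=\sigma_iu$. For $0\le i\le j\le6m$, put
$$F(i,j)=\sum_{t=i}^{j-1}\delta(a_t,a_{t+1}),\qquad\text{so that}\qquad F(i,j)\equiv c(a_j)-c(a_i)\pmod 3 .$$
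If $j-i\in\{3m,3m+1\}$, then $a_j$ is close to $a_{i+3m}$, whose opposite is $a_i$. So $F(i,j)\neq0$ by (3). Advancing the two endpoints alternately gives a sequence of nonzero integers
$$F(0,3m),\ F(0,3m+1),\ F(1,3m+1),\ F(1,3m+2),\ \dots,\ F(3m,6m).$$
Consecutive terms differ by at most $1$, so all terms have the same sign. Hence $w(u)=F(0,3m)+F(3m,6m)\ne0$. ∎

## 4. Proof of the theorem

Suppose that $N$ pairs $\{g,\bar g\}$ of letters occur in $W$, and let $r\ge1$ be least with $2^r\ge N$. Give each pair its own vector $v\in\mathbb F_2^r$. Encode one letter of the pair by the Hadamard codeword $(\langle v,\xi\rangle)_{\xi\in\mathbb F_2^r}$, and the other by its complement.

The codes of opposite letters differ in all $2^r$ places. The codes of letters from different pairs differ in exactly $2^{r-1}$ places, because a nonconstant affine function on $\mathbb F_2^r$ is balanced. Encoding words letter by letter thus turns $W$, in polynomial time, into a set $P$ of binary vectors with Hamming distance $2^{r-1}D$. With $\beta=2^{r-1}m$, Lemmas 2 and 3 prove the theorem for $k=3$.

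For $k>3$, append $k-3$ blocks of $2\beta$ zeros to every point, and add the indicator vectors of these blocks as $k-3$ new points. Each new point is at distance at least $2\beta$ from all other points. So the $k$-clusterings of diameter less than $2\beta$ consist exactly of the new points as singletons and a 3-clustering of the old points of diameter less than $2\beta$. The gap is preserved. ∎

## 5. Two remarks

It is noted in [FKKPZ] that their results extend to all $\ell_p$ metrics and to logarithmic dimension. So do ours. Suppose that non-opposite letters contribute at most $\mu$ to $D$ and opposite letters contribute $\nu$. The proofs of Lemmas 2 and 3 then give, unchanged, the gap $m\mu$ versus $(m-1)\nu$.

**Other norms.** Let $1\le p<\infty$. The theorem gives hardness $2^{1/p}-\varepsilon$ in $\ell_p$. Alternatively, encode the $i$-th pair of letters by the unit vectors $\pm e_i$, and let $D$ be the $p$-th power of the $\ell_p$ distance. Then $\mu=2$ and $\nu=2^p$. Together, the two encodings give hardness $\max(2^{1/p},2^{1-1/p})-\varepsilon\ge\sqrt2-\varepsilon$.

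**Logarithmic dimension.** Fix a small $\eta>0$ and let $L=\lceil2\eta^{-2}\ln(2N)\rceil$. Replace the Hadamard codewords by $N$ strings in $\{0,1\}^L$ whose pairwise distances lie between $(1-\eta)L/2$ and $(1+\eta)L/2$. These can be chosen greedily in polynomial time: $2^L$ is polynomial in $N$, and by Hoeffding's inequality each chosen string excludes at most a fraction $2e^{-\eta^2L/2}\le1/N$ of all strings. Now $\mu=(1+\eta)L/2$ and $\nu=L$. Since $N\le m|P|$, the factors $2-\varepsilon$ and $\sqrt2-\varepsilon$ hold in dimension $O(\log|P|)$.

## References

* **[BHI02]** M. Bădoiu, S. Har-Peled, P. Indyk. Approximate clustering via core-sets. STOC 2002.
* **[BK22]** L. Barto, M. Kozik. Combinatorial gap theorem and reductions between promise CSPs. SODA 2022. arXiv:2107.09423.
* **[DKRS03]** I. Dinur, G. Kindler, R. Raz, S. Safra. Approximating CVP to within almost-polynomial factors is NP-hard. *Combinatorica* 23, 2003.
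* **[FKKPZ]** H. Fleischmann, K. Karlov, Karthik C. S., A. Padaki, S. Zharkov. Inapproximability of maximum diameter clustering for few clusters. arXiv:2312.02097, 2023.
* **[G85]** T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science* 38, 1985.
* **[KO19]** A. Krokhin, J. Opršal. The complexity of 3-colouring $H$-colourable graphs. FOCS 2019. arXiv:1904.03214.
* **[M90]** N. Megiddo. On the complexity of some geometric problems in unbounded dimension. *Journal of Symbolic Computation* 10, 1990.
* **[T00]** L. Trevisan. When Hamming meets Euclid: the approximability of geometric TSP and Steiner tree. *SIAM Journal on Computing* 30, 2000.
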